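\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\h}{{\rm h}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Lifespan of the anisotropic Navier-Stokes system]
{Lifespan bounds for the $3$-D anisotropic Navier-Stokes system
that do not involve the smallest viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier-Stokes system in $\R^3$ with viscous coefficients
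$\nu_3\le\nu_2\le\nu_1$ and data in $L^p$. For every $3<p\le\infty$ we prove
a lower bound for the lifespan that is independent of $\nu_3$. It improves
a bound of Hao and Liu, which tends to zero with $\nu_3$. For $H^3$ data the
bound remains true when $\nu_3=0$. In that case we also prove the
Ladyzhenskaya-Prodi-Serrin criterion, and global regularity for data that
are small only in $L^3$.

For $\nu_3>0$ we further raise the power of $\nu_1$ in the lifespan from
$\frac1{p-3}$ to $\frac3{p-3}$, and we obtain the power $\frac17$ for
bounded data without any decay at infinity.
\end{abstract}

\maketitle

\noindent{\sl Keywords:} anisotropic Navier-Stokes system, lifespan,
horizontal dissipation, regularity criterion

\smallskip
\noindent{\sl AMS Subject Classification:} 35Q30, 76D03

\section{Introduction}

We study the lifespan $T^\star$ of strong solutions to the anisotropic
Navier-Stokes system
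\begin{equation}\label{ANS}
\left\{\begin{array}{l}
\p_tu+u\cdot\nabla u-\Delta_\nu u=-\nabla P,\qquad (t,x)\in\R^+\times\R^3,\\
\dive u=0,\\
u|_{t=0}=u_0,
\end{array}\right.
\end{equation}
where $\Delta_\nu=\nu_1\p_1^2+\nu_2\p_2^2+\nu_3\p_3^2$, with
$0\le\nu_3\le\nu_2\le\nu_1$ and $\nu_2>0$. All data are divergence free.
In geophysical models the vertical viscosity $\nu_3$ is far smaller than
the horizontal ones (see \cite{CDGG}), so one wants estimates that survive
as $\nu_3\to0$.

For equal coefficients $\nu_i=\nu$, the classical bound of Leray \cite{Leray} is
\begin{equation}\label{leray}
T^\star\ge c\,\nu^{\frac{p+3}{p-3}}\|u_0\|_{L^p}^{-\frac{2p}{p-3}},
\qquad 3<p\le\infty.
\end{equation}
Its exponents are forced by the two transformations
\begin{equation}\label{scaling}
u\mapsto\lambda u(\lambda^2t,\lambda x)\qquad\text{and}\qquad
u\mapsto\mu^{-1}u(t/\mu,x).
\end{equation}
The first preserves \eqref{ANS}, and the second divides each $\nu_i$ by $\mu$.
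They do not tell how the power of $\nu$ is to be shared among three different
coefficients. Hao and Liu \cite[Theorem 1.1]{HL} proved for $\nu_3>0$ that
\begin{equation}\label{HL}
\begin{aligned}
T^\star&\ge c\,\bigl(\nu_1\nu_2^{p+1}\nu_3\bigr)^{\frac1{p-3}}
\|u_0\|_{L^p}^{-\frac{2p}{p-3}}&&\text{if }3<p<\infty,\\
T^\star&\ge c\,\nu_3\|u_0\|_{L^\infty}^{-2}&&\text{if }p=\infty.
\end{aligned}
\end{equation}
To our knowledge these are the best available bounds in terms of
$\|u_0\|_{L^p}$. Both vanish with $\nu_3$. Our first result removes $\nu_3$
in the whole range of $p$.

\begin{thm}\label{thm1}
Let $0<\nu_3\le\nu_2\le\nu_1$ and $u_0\in L^p$. Then, with $c>0$ depending
only on $p$,
\begin{align}
T^\star&\ge c\,\bigl(\nu_1\nu_2^{p+2}\bigr)^{\frac1{p-3}}
\|u_0\|_{L^p}^{-\frac{2p}{p-3}}&&\text{if }3<p<\infty,\label{main-p}\\
T^\star&\ge c\,\nu_2\|u_0\|_{L^\infty}^{-2}&&\text{if }p=\infty.\label{main-inf}
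\end{align}
\end{thm}

\begin{rmk}
The gain over \eqref{HL} is the factor $(\nu_2/\nu_3)^{1/(p-3)}$ for finite
$p$, and $\nu_2/\nu_3$ for $p=\infty$. If $\nu_1=\nu_2=\nu$, we recover
\eqref{leray} itself, however small $\nu_3$ is. In this case \eqref{scaling}
shows that a bound depending only on $\nu$ and $\|u_0\|_{L^p}$ cannot be better
by more than a constant, unless every strong solution of the classical system
with $L^p$ data is global.
\end{rmk}

We next examine the largest coefficient.

\begin{thm}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, we also have
\begin{align}
T^\star&\ge c\,\bigl(\nu_1^3\nu_3^{p}\bigr)^{\frac1{p-3}}
\|u_0\|_{L^p}^{-\frac{2p}{p-3}}&&\text{if }3<p<\infty,\label{large-p}\\
T^\star&\ge c\,\nu_1^{\frac17}\nu_3^{\frac67}\|u_0\|_{L^\infty}^{-2}
&&\text{if }p=\infty.\label{large-inf}
\end{align}
\end{thm}

\begin{rmk}
(1) The power of $\nu_1$ in \eqref{large-p} is three times that in \eqref{HL}.
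For bounded data vanishing at infinity, \cite[Theorem 1.2]{HL} states that
$T^\star\to\infty$ as $\nu_1\to\infty$, with no rate. Estimate \eqref{large-inf}
gives a rate and needs no decay.

(2) We do not claim that these powers of $\nu_1$ are optimal. We also do not
know whether $\nu_3$ can be replaced by $\nu_2$ in Theorem \ref{thm2}.
\end{rmk}

At the endpoint $p=3$ both proofs give global solutions.

\begin{col}\label{col1}
Let $0<\nu_3\le\nu_2\le\nu_1$. There is an absolute constant $c>0$ such that
$T^\star=\infty$ whenever
$$\|u_0\|_{L^3}\le c\max\bigl\{\nu_1^{\frac16}\nu_2^{\frac56},\
\nu_1^{\frac12}\nu_3^{\frac12}\bigr\}.$$
\end{col}

This contains \cite[Corollary 1.1]{HL}, because
$\|u_0\|_{L^3}^{6(p-2)}\le\|u_0\|_{L^2}^{4(p-3)}\|u_0\|_{L^p}^{2p}$.
Global existence for one large viscous coefficient was first obtained in
\cite{LZ,PZ2}, under conditions that involve derivatives of $u_0$.

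We now turn to the system with partial dissipation, $\nu_3=0$. Its well-posedness
theory was developed in \cite{CDGG,Iftimie,Paicu,CZ,PZ1}, in spaces with at
least half a vertical derivative. For instance, Paicu \cite{Paicu} proved global
existence for data small in the anisotropic Besov space $B^{0,\frac12}$.
Lifespan bounds in anisotropic spaces are given in \cite{LZZ} and
\cite[Theorem 1.3]{HL}. We show that the lifespan of a regular solution can be
bounded from below without using the size of any derivative.

\begin{thm}\label{thm3}
Let $0=\nu_3<\nu_2\le\nu_1$ and $u_0\in H^3$, and let $T^\star$ be the lifespan
of the $H^3$ solution of \eqref{ANS}. Then \eqref{main-p} and \eqref{main-inf}
hold. Moreover, if $T^\star<\infty$, then
\begin{equation}\label{serrin}
\int_0^{T^\star}\|u(t)\|_{L^p}^s\,dt=\infty\qquad\text{whenever }\
\frac2s+\frac3p=1,\quad 3<p\le\infty.
\end{equation}
\end{thm}

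\begin{col}\label{col2}
In the setting of Theorem \ref{thm3}, $T^\star=\infty$ whenever
$\|u_0\|_{L^3}\le c\,\nu_1^{1/6}\nu_2^{5/6}$, where $c>0$ is an absolute constant.
\end{col}

\begin{rmk}
Thus Kato's smallness condition \cite{Kato} suffices without vertical viscosity.
For example, let $0\neq\varphi\in C_c^\infty(\R^3)$ and
$u_0=\e^{-1/4}(-\p_2\varphi,\p_1\varphi,0)(x_1,x_2,x_3/\e)$. The $L^3$ norm of
$u_0$ is of order $\e^{1/12}$, so Corollary \ref{col2} applies for small $\e$.
Its $B^{0,\frac12}$ norm is of order $\e^{-1/4}$.
\end{rmk}

As in \cite{HL}, we use $L^p$ energy estimates and a multiplicative Sobolev
inequality. The main new point is the identity
$u\cdot\nabla P=u\cdot(\p_1S^1+\p_2S^2)$, in which the \emph{full} gradient of
$S$ is controlled by \emph{horizontal} derivatives of $u$. We apply the Sobolev
inequality to $S$ instead of $u$. In two dimensions, extra regularity of the
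pressure under one-directional dissipation was exploited by Cao and Wu \cite{CW}
and by Demmel and Wiedemann \cite{DW}. When $\nu_3=0$ we must also pass from
$L^q$ bounds to regularity. For related systems, \cite{CW,CLT} do this with
logarithmic Sobolev inequalities. We use instead a comparison argument in a frame
moving with the maximal velocity.

Theorem \ref{thm2} draws on several known ideas: Calder\'on's splitting
\cite{Calderon}, the use of one component of the velocity and of the vorticity
as in \cite{LZ}, energies integrated over planes as in \cite{ChW}, and Zelik's
estimate for bounded planar flows \cite{Zelik,Gallay}.

\smallskip
\noindent{\bf Organization of the paper.} Section \ref{S2} contains the local
theory and the technical lemmas. Theorems \ref{thm1} and \ref{thm2} are proved in
Section \ref{S3}, Theorem \ref{thm3} in Section \ref{S4}, and the corollaries in
Section \ref{S5}.

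\smallskip
\noindent{\bf Notations.} Repeated indices are summed, with
$\al,\beta\in\{1,2\}$ and $i,j,k\in\{1,2,3\}$. We write $u^\h=(u^1,u^2)$,
$\nh=(\p_1,\p_2)$, $\langle z\rangle=(1+|z|^2)^{1/2}$,
$\|\cdot\|_q=\|\cdot\|_{L^q}$, and
$$\cL=\p_t+u\cdot\nabla-\Delta_\nu,\qquad
R_{ij}=\p_i\p_j(-\Delta)^{-1},\qquad F=u\otimes u.$$
The Leray projector is $\PP$. The norm of $L^q_{\rm uloc}$ is the supremum of the
$L^q$ norms over unit cubes. We write $f\lesssim g$ for $f\le Cg$. Constants may
depend on Lebesgue exponents, but not on the viscosities or the solution unless
we say so.

\section{Local theory and some technical lemmas}\label{S2}

Let $\nu_3>0$. The operator $e^{t\Delta_\nu}$ is the product of
$e^{t\nu_3\Delta/2}$ and a heat operator with coefficients
$\nu_i-\nu_3/2\ge\nu_i/2$. By Oseen's estimate, the kernel of
$e^{t\nu_3\Delta/2}\PP\dive$ is bounded by $C(\sqrt{\nu_3t}+|x|)^{-4}$. Hence
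\begin{equation}\label{oseen}
\|e^{t\Delta_\nu}\PP\dive f\|_q\lesssim(\nu_3t)^{-\frac12}\|f\|_q,
\qquad1\le q\le\infty,
\end{equation}
and each further derivative $\p_i$ costs a factor $C(\nu_it)^{-1/2}$. The
classical construction of mild solutions \cite{Kato,GIM} therefore applies
unchanged. It gives the following facts, which also fix the meaning of
``strong solution''.

\begin{lem}\label{local}
Let $\nu_3>0$ and $u_0\in L^p$, $3\le p\le\infty$. Then \eqref{ANS} has a unique
maximal mild solution with the properties below.
\begin{enumerate}
\item[(i)] The solution and all its derivatives belong to
$C((0,T^\star);L^p\cap L^\infty)$. If $T^\star<\infty$, then
$\|u(t)\|_\infty\to\infty$ as $t\to T^\star$.
\item[(ii)] If $p<\infty$, then $u\in C([0,T^\star);L^p)$, and
$t^{\frac12-\frac3{2r}}\|u(t)\|_r\to0$ as $t\to0$ for $p<r\le\infty$.
\item[(iii)] If $\|u_0\|_\infty\le M$, then $T^\star>c_0\nu_3M^{-2}$, and for
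$0<t\le c_0\nu_3M^{-2}$,
$$\|u\|_\infty\le2M,\qquad\|\p_iu\|_\infty\lesssim M(\nu_it)^{-\frac12},\qquad
\|\nabla^2u\|_\infty\lesssim M(\nu_3t)^{-1}.$$
\end{enumerate}
\end{lem}

\begin{lem}\label{cont}
Let $\nu_3>0$, $q>3$ and $T^\star<\infty$. Then $\|u(t)\|_{L^q_{\rm uloc}}$ is
unbounded as $t\to T^\star$.
\end{lem}

\begin{proof}
For $t\le1$, the kernel bound and H\"older's inequality on unit cubes give
$$\|e^{t\Delta_\nu}\PP\dive F\|_\infty\le
C(\nu_3)\,t^{-\frac12-\frac3{2q}}\|u\|_{L^q_{\rm uloc}}\|u\|_\infty.$$
The singularity is integrable. If $\|u\|_{L^q_{\rm uloc}}$ were bounded near
$T^\star$, Duhamel's formula started close to $T^\star$ would bound
$\|u\|_\infty$.
\end{proof}

If $\nu_3=0$ and $u_0\in H^3$, the energy method for the Euler equations
\cite[Chapter 3]{MB} gives a unique maximal solution $u\in C([0,T^\star);H^3)$,
with $\nh u\in L^2_{\rm loc}([0,T^\star);H^3)$. If $T^\star<\infty$, its $H^3$
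norm is unbounded.

We now describe the structure of the pressure $P=R_{ij}F^{ij}$. Set
\begin{equation}\label{QV}
\begin{aligned}
Q&=R_{\al\beta}F^{\al\beta}+2R_{\al3}F^{\al3}-R_{\beta\beta}F^{33},\\
V^\al&=R_{\beta3}F^{\al\beta}-2R_{\beta\beta}F^{\al3}-R_{\al3}F^{33},\\
S^\al&=\bigl(Q-2(u^3)^2\bigr)e_\al+V^\al e_3,\qquad S=(S^1,S^2).
\end{aligned}
\end{equation}
The operator $R_{33}$ does not occur in these formulas.

\begin{lem}\label{pressure}
Let $u\in W^{1,q}\cap W^{1,\infty}$ be divergence free, $3\le q<\infty$. Then
\begin{equation}\label{id}
\p_3P=-2u^\h\cdot\nh u^3+\p_\al V^\al\qquad\text{and}\qquad
u\cdot\nabla P=u\cdot\p_\al S^\al.
\end{equation}
For $1<r<\infty$,
\begin{equation}\label{CZ}
\|S\|_r\lesssim\|u\|_{2r}^2,\qquad
\|\p_1S\|_r\lesssim\bigl\||u||\p_1u|\bigr\|_r,\qquad
\|\nabla S\|_r\lesssim\bigl\||u||\nh u|\bigr\|_r.
\end{equation}
\end{lem}

\begin{proof}
We use $R_{33}=-I-R_{\beta\beta}$ and $\p_3R_{\al i}=R_{3i}\p_\al$. For any
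symmetric tensor $F$ they give $R_{ij}F^{ij}=Q-F^{33}$ and
$\p_3Q=\p_\al(V^\al-2F^{\al3})$. Thus
\begin{equation}\label{linear}
\nabla R_{ij}F^{ij}=-\nabla F^{33}-2\p_\al F^{\al3}e_3
+\p_\al\bigl(Qe_\al+V^\al e_3\bigr).
\end{equation}
For $F=u\otimes u$, incompressibility gives
\begin{equation}\label{cancel}
\p_3F^{33}+2\p_\al F^{\al3}=2u^\h\cdot\nh u^3,
\end{equation}
which proves the first identity. It also shows that the scalar product of $u$
with the first two terms on the right of \eqref{linear} is
$-2u^\h\cdot\nh(u^3)^2$. This proves the second identity. The bounds \eqref{CZ}
follow from the Calder\'on-Zygmund theorem, since
$\p_3R_{\al i}=R_{3i}\p_\al$ and $\p_3(u^3)^2=-2u^3\p_\al u^\al$.
\end{proof}

When $\nu_2=1$, we put
$$E_q=\int|u|^q\,dx,\qquad
D_q=\int|u|^{q-2}\bigl(\nu_1|\p_1u|^2+|\p_2u|^2\bigr)\,dx.$$
The next lemma says that $S$ obeys the estimate that $|u|^2$ would obey if the
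vertical viscosity were equal to $1$.

\begin{lem}\label{key}
Let $\nu_1\ge1$, and let $u$ and $q$ be as in Lemma \ref{pressure}. Then
\begin{equation}\label{key1}
\|S\|_q^q\lesssim\nu_1^{-\frac12}E_q^{\frac12}D_q^{\frac32}.
\end{equation}
If $q\ge4$, then also
\begin{equation}\label{key2}
\|S\|_{9q/8}\lesssim E_q^{\frac1{3q}}D_q^{\frac5{3q}}.
\end{equation}
\end{lem}

\begin{proof}
Rescaling each variable in the Sobolev inequality gives
\begin{equation}\label{sob}
\|f\|_{m^*}\lesssim\prod_{i=1}^3\|\p_if\|_m^{\frac13},\qquad
\frac1{m^*}=\frac1m-\frac13,\quad1\le m<3.
\end{equation}
Let first $3\le q\le4$ and $m=q/2$. By \eqref{CZ}, \eqref{sob} and H\"older's
inequality,
$$\|S\|_m\lesssim E_q^{\frac2q},\qquad
\|S\|_{m^*}\lesssim\nu_1^{-\frac16}E_q^{\frac{4-q}{2q}}D_q^{\frac12}.$$
Since $\|S\|_q^q\le\|S\|_m^{q-3}\|S\|_{m^*}^3$, we obtain \eqref{key1}.

Let now $q\ge4$ and $u\neq0$. Choose $\varphi\in C_c^\infty((\frac12,2))$ with
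$\sum_{\lambda\in2^{\mathbb Z}}\varphi(\tau/\lambda)=1$ for $\tau>0$. Define
$S_\lambda$ by \eqref{QV}, with $F$ and $(u^3)^2$ replaced by
$$F_\lambda=\varphi(|u|/\lambda)\,u\otimes u\qquad\text{and}\qquad
g_\lambda=\varphi(|u^3|/\lambda)(u^3)^2.$$
Then $S=\sum_\lambda S_\lambda$ in $L^{q/2}$. Both $F_\lambda$ and $g_\lambda$
are $O(\lambda^2)$ and vanish outside $\{|u|\ge\lambda/2\}$. Hence
\begin{equation}\label{dy1}
\|S_\lambda\|_r\lesssim\lambda^2(\lambda^{-q}E_q)^{\frac1r},\qquad1<r<\infty.
\end{equation}
Moreover,
$$|\p_\al F_\lambda|+|\p_\al g_\lambda|\lesssim
\lambda^{2-\frac q2}|u|^{\frac q2-1}|\p_\al u|,\qquad
|\p_3g_\lambda|\lesssim\lambda^{2-\frac q2}|u|^{\frac q2-1}|\nh u|.$$
Define $\Lambda$ by $\Lambda^q=\nu_1^{-1/2}D_q^{3/2}E_q^{-1/2}$. Arguing as for
\eqref{CZ} and using \eqref{sob} with $m=2$, we get
\begin{equation}\label{dy2}
\|S_\lambda\|_6\lesssim\nu_1^{-\frac16}\lambda^{2-\frac q2}D_q^{\frac12}
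=\lambda^2(\lambda^{-q}E_q)^{\frac16}(\Lambda/\lambda)^{\frac q3}.
\end{equation}
Let $q\le n\le\frac{9q}8$ and $\theta=\frac7{2q}$. Since
$0<\frac1n-\frac\theta6\le\frac5{48}<\frac18\le1-\theta$, there is
$r\in(1,\infty)$ with $\frac1n=\frac\theta6+\frac{1-\theta}r$. We interpolate
between \eqref{dy1} and \eqref{dy2}, and also use \eqref{dy1} with exponent $n$.
This gives
$$\|S_\lambda\|_n\lesssim\lambda^{2-\frac qn}E_q^{\frac1n}
\min\bigl\{1,(\Lambda/\lambda)^{\frac76}\bigr\}.$$
As $1\le2-\frac qn\le\frac{10}9<\frac76$, summation yields
$\|S\|_n\lesssim\Lambda^{2-q/n}E_q^{1/n}$. The choices $n=q$ and $n=9q/8$ give
\eqref{key1} and \eqref{key2}.
\end{proof}

For solutions that do not decay we need a local form of \eqref{id}. Let
$\Gamma=(4\pi|x|)^{-1}$. Fix a smooth $\zeta$ supported in the unit ball and equal
to $1$ near $0$. Put $\Gamma_\varrho=\zeta(\cdot/\varrho)\Gamma$ and
$R^\varrho_{ij}f=\p_i\p_j\Gamma_\varrho*f$. For any $\varrho>0$, the pressure
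gradient of a bounded mild solution is
\begin{equation}\label{nearfar}
\nabla P=\nabla P_\varrho+W_\varrho,\qquad P_\varrho=R^\varrho_{ij}F^{ij},\quad
W_\varrho=\nabla\p_i\p_j(\Gamma-\Gamma_\varrho)*F^{ij}.
\end{equation}
The last kernel has $L^1$ norm at most $C/\varrho$. The operators $R^1_{ij}$ are
bounded on $L^r$ for $1<r<\infty$, because $\Delta\Gamma_1$ is a finite measure.
Let $S_0$ be given by \eqref{QV} with $R^1_{ij}$ in place of $R_{ij}$. Then
\begin{equation}\label{idloc}
u\cdot\nabla P=u\cdot\bigl(\p_\al S_0^\al+K*F\bigr),\qquad K,\ \nabla K\in L^1,
\end{equation}
where the entries of $K$ are fixed linear combinations of third derivatives of
$\Gamma-\Gamma_1$. To see this, split $\Gamma=\Gamma_1+(\Gamma-\Gamma_1)$ in the
linear identity \eqref{linear} for compactly supported tensors. The result extends
to bounded smooth tensors by truncation and dominated convergence. Then use
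\eqref{cancel} as before.

The last lemma splits a field without losing the divergence-free condition.
Duality arguments of this kind go back to Bourgain \cite{Bourgain}.

\begin{lem}\label{split}
Let $2<p<\infty$ and $\eta>0$, and let $u_0\in L^p$ be divergence free. There is a
divergence-free field $a_0$ such that
$$\|a_0\|_\infty\le\eta,\qquad\|u_0-a_0\|_2^2\lesssim\eta^{2-p}\|u_0\|_p^p,\qquad
\|a_0\|_p\lesssim\|u_0\|_p.$$
\end{lem}

\begin{proof}
Let $\phi\in L^1\cap L^2$. Since $\PP$ is of weak type $(1,1)$, we have
$\|\PP\phi\|_{p'}\lesssim\|\phi\|_1^{1-2/p}\|\PP\phi\|_2^{2/p}$. Therefore
$$\Bigl|\int u_0\cdot\phi\Bigr|=\Bigl|\int u_0\cdot\PP\phi\Bigr|
\le\eta\|\phi\|_1+N\|\PP\phi\|_2,\qquad N=C\eta^{1-\frac p2}\|u_0\|_p^{\frac p2}.$$
Apply the Hahn-Banach theorem to the subspace $\{(\phi,\PP\phi)\}$ of
$L^1\times L^2$. We obtain $u_0=a_0+\PP g$ with $\|a_0\|_\infty\le\eta$ and
$\|g\|_2\le N$. Finally,
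$|a_0|^p\lesssim|u_0|^p+\eta^{p-2}|\PP g|^2$ pointwise.
\end{proof}

\section{The lifespan with full dissipation}\label{S3}

\subsection{Proof of Theorem \ref{thm1}}\label{S31}
By \eqref{scaling} we may assume $\nu_2=1$. The a priori estimates of this
subsection only use $0\le\nu_3\le1$, so they also hold for $H^3$ solutions with
$\nu_3=0$.

\smallskip
\noindent{\bf Case 1. $3<p<\infty$.} Let $3\le q<\infty$ be such that
$u(t)\in L^q$. Multiply \eqref{ANS} by $|u|^{q-2}u$, use \eqref{id}, and integrate
by parts. Dropping the vertical dissipation, we get
$$\frac1qE_q'+D_q\le C\int|S||u|^{q-2}|\nh u|\,dx.$$
By the inequalities of Young and H\"older,
\begin{equation}\label{Lq}
E_q'+D_q\le C\int|S|^2|u|^{q-2}\,dx\le C\|S\|_q^2E_q^{1-\frac2q}.
\end{equation}
Inserting \eqref{key1} gives
\begin{equation}\label{Lq2}
E_q'+D_q\le C\nu_1^{-\frac1q}E_q^{1-\frac1q}D_q^{\frac3q}.
\end{equation}
For $q=p>3$ it follows that
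\begin{equation}\label{Lp}
E_p'+\tfrac12D_p\le C\nu_1^{-\frac1{p-3}}\|u\|_p^{\frac{2p}{p-3}}E_p.
\end{equation}
Hence $E_p(t)\le2E_p(0)$ as long as $t<T^\star$ and
$t\le c\,\nu_1^{1/(p-3)}\|u_0\|_p^{-2p/(p-3)}$. Lemma \ref{cont} now gives
\eqref{main-p}.

\smallskip
\noindent{\bf Case 2. $p=\infty$.} We may assume $\|u_0\|_\infty=1$. We shall
prove that, for an absolute constant $c\in(0,1)$,
\begin{equation}\label{uloc}
\sup\bigl\{\|u(t)\|_{L^6_{\rm uloc}}:\ 0<t<\min(c,T^\star)\bigr\}<\infty.
\end{equation}
By Lemma \ref{cont}, this implies \eqref{main-inf}.

In this case all integrals, all cubes and $\nh$ refer to the variable
$y=(\nu_1^{-1/2}x_1,x_2,x_3)$. Note that $|\p_{x_i}f|\le|\p_{y_i}f|$. For
$z\in\mathbb Z^3$ let $\rho=\rho_z=e^{-\langle y-z\rangle}$, so that
$|\nabla_x\rho|\le\rho$ and $|\Delta_\nu\rho|\lesssim\rho$. For $t\le1$ set
$$\Phi=e^{(2-t)\langle u\rangle},\qquad
d=\Phi''(\p_{y_\al}u,\p_{y_\al}u),\qquad A(t)=\sup_z\int\rho_z\Phi\,dy,$$
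where primes denote derivatives with respect to $u$. The Hessian of
$\langle u\rangle$ lies between $\langle u\rangle^{-3}I$ and $I$. Therefore
$0\le\Phi''\le C\Phi I$ and
\begin{equation}\label{d}
|\nh\sqrt\Phi|^2+|u|^2|\nh u|^2\lesssim d,\qquad
|\Phi''\p_{y_\al}u|\lesssim\sqrt{\Phi d}.
\end{equation}
The vector $\Phi'$ is parallel to $u$, so \eqref{idloc} gives
$$\cL\Phi+d\le-\langle u\rangle\Phi-\Phi'\cdot\bigl(\p_{x_\al}S_0^\al+K*F\bigr).$$
We multiply by $\rho$ and integrate by parts. The transport term produces
$\int\Phi\,u\cdot\nabla_x\rho$, which is absorbed by
$-\int\rho\langle u\rangle\Phi$. Writing $H=(S_0,K*F)$ and using \eqref{d}, we
obtain
\begin{equation}\label{exp}
\frac{d}{dt}\int\rho\Phi+\frac12\int\rho\,d\le C\int\rho\,(1+|H|^2)\Phi.
\end{equation}

For small $t$ we have $\|u(t)\|_\infty\le2$, so $A(t)\le A_0$ with an absolute
constant $A_0$. Consider a time at which $A\le2A_0$. Then $u$ is bounded by an
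absolute constant in $L^{12}$ on every unit cube. Let $\cC$ be a unit cube, $3\cC$
the concentric cube of side $3$, and $d_\cC=\int_{3\cC}d$. We claim that
\begin{equation}\label{H}
\|H\|_{L^6(\cC)}\lesssim1,\qquad\|\p_3H\|_{L^2(\cC)}^2\lesssim1+d_\cC.
\end{equation}
For $K*F$ this is Minkowski's inequality, as $K,\p_3K\in L^1(dx)$. For $S_0$, note
that the kernels of $R^1_{ij}$ are supported in $\{|y|\le1\}$, and that the change
of variable does not alter operator norms on $L^r$. Thus \eqref{H} follows as
\eqref{CZ} did, using $\p_3R^1_{\al i}=R^1_{3i}\p_{x_\al}$ and \eqref{d}.

Let $\cC_\h$ be the horizontal section of $\cC$. By \eqref{H},
$$\sup_{y_3}\int_{\cC_\h}|H|^4\,dy_1dy_2\le
\int_\cC\bigl(|H|^4+4|H|^3|\p_3H|\bigr)\lesssim(1+d_\cC)^{\frac12}.$$
Ladyzhenskaya's inequality on $\cC_\h$ and \eqref{d} give
$\int\|\sqrt\Phi\|_{L^4(\cC_\h)}^2\,dy_3\lesssim(1+d_\cC)^{1/2}$. Consequently
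$$\int_\cC|H|^2\Phi\le C(1+d_\cC)^{\frac34}\le\eta\,d_\cC+C_\eta
\qquad\text{for every }\eta>0.$$
The values of $\rho$ on $3\cC$ are comparable. Summing over a tiling by unit cubes
and choosing $\eta$ small, we deduce from \eqref{exp} that
$\frac d{dt}\int\rho_z\Phi\le C$, uniformly in $z$. Since $A$ is continuous, it
follows that $A(t)\le A_0+Ct\le2A_0$ for $t<\min(c,T^\star)$. This proves
\eqref{uloc} and Theorem \ref{thm1}. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{S32}
We now normalize $\nu_3=1$ and put $\delta=\nu_1^{-1/2}\le1$. A prime refers to the
last two coordinates, as in $x'=(x_2,x_3)$.

\smallskip
\noindent{\bf Case 1. $p<\infty$.} Estimate \eqref{large-p} follows from
\eqref{scaling} and the next proposition, which includes $p=3$.

\begin{prop}\label{prop-large}
Let $\nu_3=1$ and $3\le p<\infty$. There is $\e=\e(p)>0$ such that
$T^{\frac{p-3}2}\|u_0\|_p^p\le\e^2\nu_1^{3/2}$ implies $T^\star>T$.
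\end{prop}

\begin{proof}
In this proof, norms, $\p_1$ and $\nabla$ refer to $y=(\delta x_1,x')$. Thus
$\nabla_x=(\delta\p_1,\p_2,\p_3)$ and
$\Delta_\nu=\p_1^2+\nu_2\p_2^2+\p_3^2$, with $\nu_2\ge1$. The operators $R_{ij}$ and
$\PP$ are still those of the variable $x$. Put
$$w=\delta u,\qquad m=3p,\qquad n=\frac m2,\qquad
X(t)=t^{\frac12}\|w^1(t)\|_\infty+t^{\frac12-\frac3{2m}}\|w(t)\|_m.$$
In the variable $y$, the drift of $\cL$ is the divergence-free field
$(w^1,u^2,u^3)$.

Let $\sigma\le1$, and suppose that $X\le\sigma$ on $(0,t_1]$, where $t_1\le T$ and
$t_1<T^\star$. We shall show that
\begin{equation}\label{boot}
X(t_1)\le C\sigma^2+o(1).
\end{equation}
Here $o(1)$ tends to $0$ with $\e$, uniformly in $\sigma$, $t_1$, the data and the
viscosities. We can then fix $\sigma$, and afterwards $\e$, so that
$X(t_1)\le\sigma/2$. Since $X$ is continuous and $X(0+)=0$, we get $X\le\sigma$ up
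to time $\min(T,T^\star)$, and Lemma \ref{cont} concludes the proof.

By \eqref{scaling}, it suffices to prove \eqref{boot} when $t_1=1$ and
$\delta^2\|u_0\|_p^p\le\e^2\le1$.

\smallskip
{\bf Step 1. Splitting.} Take $a_0$ from Lemma \ref{split}, whose inequalities are
unaffected by the change of measure. Let $a$ solve \eqref{ANS} with datum $a_0$.
We fix $\eta$ small. By Lemma \ref{local} and \eqref{oseen}, $a$ exists on $[0,1]$
and satisfies $\|a\|_\infty\le1$ and $\|a\|_p\lesssim\|u_0\|_p$ there. Also
$|\nabla_xa|+|\nabla_x^2a|\lesssim1$ on $[\frac14,1]$. In particular,
$\|\delta a\|_r\lesssim\e^{2/r}$ for $p\le r<\infty$.

The field $b=\delta(u-a)$ satisfies $\|b(0)\|_2\lesssim\e$ and
\begin{equation}\label{b}
\cL b+\delta^{-1}\nabla_x\pi=-b\cdot\nabla_xa,\qquad
\pi=R_{ij}\bigl(b^ib^j+2\delta a^ib^j\bigr).
\end{equation}
Its Duhamel formula is linear in $b$, with coefficients $u$ and $a$. Since
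$\sqrt t\,(\|u\|_\infty+\|a\|_\infty)\to0$ as $t\to0$, \eqref{oseen} shows that
this linear equation is uniquely solvable both in $L^p$ and in $L^2\cap L^p$. Hence
$b\in C([0,1];L^2)$, and by parabolic smoothing its derivatives are in $L^2$ for
$t>0$. As $|\int(b\cdot\nabla_xa)\cdot b|\le\|b\|_2\|\nabla b\|_2$, the energy
estimate gives
\begin{equation}\label{en}
\sup_{[0,1]}\|b\|_2^2+\int_0^1\|\nabla b\|_2^2\,dt\lesssim\e^2.
\end{equation}
On $[\frac14,1]$ we have $\|b\|_m\lesssim1$. Interpolating with \eqref{en}, we find
on this interval
\begin{equation}\label{apriori}
\|w\|_m\lesssim\sigma,\qquad\|w\|_n=o(1),\qquad
\|w^1\|_\infty+\|b^1\|_\infty+\|\pi\|_2\lesssim1.
\end{equation}

{\bf Step 2. Estimates of $w^1$ and $R_{1j}w$.} We have $\cL w^1=-\p_1\Pi$, where
$\Pi=R_{ij}(w^iw^j)$ satisfies $\|\Pi\|_n\lesssim\sigma^2$ on $[\frac14,1]$. Let
$G(s)$, with $s=1-t\in[0,\frac12]$, solve the adjoint equation of $\cL$, starting
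from a smooth compactly supported probability density. Let $r=n/(n-1)\in(1,2)$.
The drift is divergence free, so it drops out of all $L^r$ energy identities.
Conservation of mass and Nash's inequality \cite{Nash} give
$\|G(s)\|_2\lesssim s^{-3/4}$, and hence $\|G(s)\|_r\lesssim s^{-3/(2n)}$.
Furthermore,
$$\int_s^{2s}\!\!\int G^{r-2}|\nabla G|^2\lesssim\|G(s)\|_r^r,\qquad
\|\nabla G\|_r^2\le\|G\|_r^{2-r}\int G^{r-2}|\nabla G|^2.$$
Thus $\int_s^{2s}\|\nabla G\|_r\lesssim s^{\frac12-\frac3{2n}}$. Since $n>3$, a
dyadic sum gives $\int_0^{1/2}\|\nabla G\|_r\,ds\lesssim1$. By duality and
\eqref{apriori},
\begin{equation}\label{w1}
\|w^1(1)\|_\infty\le C\sigma^2+o(1),\qquad
\|w^1(1)\|_m\le\|w^1(1)\|_n^{\frac12}\|w^1(1)\|_\infty^{\frac12}=o(1).
\end{equation}

Next, $R_{1j}\p_{x_k}=\delta R_{jk}\p_1$ implies
$(\p_t-\Delta_\nu)R_{1j}w=-\p_1\PP R_{jk}(w^kw)$. The norm of
$\p_1e^{s\Delta_\nu}$ from $L^n$ to $L^m$ is at most $Cs^{-\frac12-\frac3{2m}}$.
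Duhamel's formula on $[\frac12,1]$, together with $\|\delta a\|_m=o(1)$, gives
\begin{equation}\label{R1}
\|R_{1j}b(1)\|_m\le C\sigma^2+o(1),\qquad j=1,2,3.
\end{equation}

{\bf Step 3. Estimate of the vorticity on planes.} Let $\omega=\p_2b^3-\p_3b^2$.
We take the curl of \eqref{b} in $y'$ and use $u=a+\delta^{-1}b$ and
$\p_2b^2+\p_3b^3=-\delta\p_1b^1$. The terms quadratic in $b$ add up to
$$\omega\,\p_1b^1-\p_2b^1\p_1b^3+\p_3b^1\p_1b^2=\dive_yN,\qquad
N=b^1\bigl(\omega,-\p_1b^3,\p_1b^2\bigr),$$
in which no negative power of $\delta$ remains. So on $[\frac14,1]$,
$$\cL\omega=\dive_yN+N_0,\qquad|N|+|N_0|\lesssim|b|+|\nabla b|.$$
Set $\Theta(t,y_1)=\int_{\R^2}(\omega^2+\kappa|b|^2)\,dy'$, where $\kappa\ge1$ is a
large constant. The terms $-2N\cdot\nabla\omega+2\omega N_0$ are absorbed by the
dissipation $2|\nabla\omega|^2+2\kappa|\nabla b|^2$, up to $C|b|^2$. We obtain
\begin{gather*}
(\p_t-\p_1^2)\Theta\le C\Theta+\p_1J,\\
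J=\int_{\R^2}\bigl(2b^1\omega^2-w^1(\omega^2+\kappa|b|^2)-2\kappa b^1\pi\bigr)\,dy'.
\end{gather*}
By \eqref{en}, $\|\Theta(t_0)\|_{L^1(\R)}\lesssim\e^2$ for some
$t_0\in[\frac14,\frac12]$. Integration in $y_1$ extends this bound to $[t_0,1]$.
Then \eqref{en} and \eqref{apriori} give $\|J\|_{L^1(\R)}\lesssim\e$ there. The
norm of $\p_1e^{s\p_1^2}$ from $L^1(\R)$ to $L^n(\R)$ is $Cs^{-1+\frac1{2n}}$,
which is integrable at $0$. Comparison with the heat equation yields
$\|\Theta(1)\|_{L^n(\R)}\lesssim\e$.

Let $\tilde b$ be the two-dimensional Leray projection of $(b^2,b^3)$ on each plane
$y_1={\rm const}$. Then
$\|\tilde b\|_{L^m(\R^2)}^2\lesssim\|\tilde b\|_{H^1(\R^2)}^2\le\Theta$, so
$\|\tilde b(1)\|_m\lesssim\e^{1/2}$. For $j=2,3$ we have
$\Delta'b^j=\Delta'\tilde b^j-\p_j\p_{x_1}b^1$, and therefore
$$b^j=-R_{11}b^j+R_{1j}b^1-(R_{22}+R_{33})\tilde b^j.$$
Combining this with \eqref{w1}, \eqref{R1} and $w=b+\delta a$ proves \eqref{boot}.
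\end{proof}

\noindent{\bf Case 2. $p=\infty$.} We return to the variable $x$ and assume
$\|u_0\|_\infty=1$. Put
$$T=\nu_1^{\frac17},\qquad\ell=\log T,\qquad U=T\ell^2,\qquad L=T^2\ell^3,$$
so that $\delta=T^{-7/2}$. By Lemma \ref{local}(iii), it suffices to prove
$T^\star>T$ when $T$ exceeds a large absolute constant.

Suppose that $T^\star\le T$, and let $t_1$ be the first time at which
$\|u\|_\infty=U$. Then $c_0<t_1<T$, and $u(c_0)$ is bounded in $W^{1,\infty}$ by an
absolute constant. All estimates below are on $[c_0,t_1]$. Applying Lemma
\ref{local}(iii) from the time $t-c_0U^{-2}$, we get
\begin{equation}\label{smooth}
\|\p_1u\|_\infty\lesssim\delta U^2,\qquad\|\nabla u\|_\infty\lesssim U^2,\qquad
\|\nabla^2u\|_\infty\lesssim U^3.
\end{equation}

Let $\rho$ be the probability density on $\R^2$ proportional to
$e^{-\langle x'/L\rangle}$, and let $\star$ denote convolution in $x'$. Define
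$[f]_r=\|\rho\star|f|^r\|_\infty^{1/r}$ for $r=1,2$, and $[f]_\infty=\|f\|_\infty$.
These norms are translation invariant, so $[k*f]_r\le\|k\|_1[f]_r$.

We use \eqref{nearfar} with $1\le\varrho\le T^{10}$. Let $\varrho_0=T^{-10}$. The
kernel of $P_\varrho-P_{\varrho_0}$ has $L^1$ norm $O(\ell)$. Since
$\|\nabla\Gamma_{\varrho_0}\|_1\lesssim\varrho_0$, \eqref{smooth} gives
$\|P_{\varrho_0}\|_{W^{1,\infty}}\le C\varrho_0U^4\le T^{-5}$. Hence
\begin{equation}\label{Pr}
[P_\varrho]_r\lesssim\ell[F]_r+T^{-5},\quad
[\p_1P_\varrho]_r\lesssim\ell[\p_1F]_r+T^{-5},\quad
[W_\varrho]_r\lesssim\varrho^{-1}[F]_r.
\end{equation}

We first bound the energy on planes. Convolve the inequality
$$(\p_t-\Delta_\nu)|u|^2\le-\dive\bigl(u(|u|^2+2P_L)\bigr)-2u\cdot W_L$$
with $\rho$. On the right, we put the $x'$ derivatives on $\rho$, at the cost of a
factor $L^{-1}$, and expand the $x_1$ derivative by the Leibniz rule. We bound
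$[u^1\p_1P_L]_1$ by $[u]_2[\p_1P_L]_2$. Then \eqref{smooth} and \eqref{Pr} give
$$(\p_t-\Delta_\nu)(\rho\star|u|^2)\lesssim
\Bigl(\frac{\ell U}L+\ell\delta U^2+T^{-5}\Bigr)\bigl(1+[u]_2^2\bigr)
\lesssim\frac{1+[u]_2^2}T.$$
By the maximum principle and Gronwall's lemma, $[u]_2\lesssim1$.

Next let $M=T^{1/2}\ell^7$. With $\varrho=T^{10}$, \eqref{Pr} gives
$\|\p_1P\|_\infty\lesssim\ell\delta U^3=M/T$. Since $\cL u^1=-\p_1P$, we obtain
$$\|u^1\|_\infty\lesssim M,\qquad\cL(u^1)^2\le-2|\nabla u^1|^2+CM^2/T.$$
The vorticity component $\omega=\p_2u^3-\p_3u^2$ satisfies
$$|\cL\omega|=|\omega\,\p_1u^1-\p_2u^1\p_1u^3+\p_3u^1\p_1u^2|
\lesssim\delta U^2\bigl(|\omega|+|\nabla u^1|\bigr).$$
As $\delta U^2\le1/T$ and $\delta^2U^4M^2=T^{-2}\ell^{22}\le1/T$, Young's
inequality gives
$$\cL\bigl(\pm\omega+M^{-2}(u^1)^2\bigr)\le CT^{-1}(1+|\omega|).$$
The maximum principle and Gronwall's lemma show that $\|\omega\|_\infty\lesssim1$.

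On each plane $x_1={\rm const}$, the field $u'=(u^2,u^3)$ therefore has bounded
curl $\omega$ and bounded divergence $-\p_1u^1$. Apply the Cauchy-Pompeiu formula
to $u^2-iu^3$, and average over the radius. For the disc $B_r$ of radius $r\le L$
centered at $x'$, this gives
$$|u'(x)|\lesssim r+r^{-1}\|u'\|_{L^2(B_r)}\lesssim r+r^{-1}L\,[u]_2.$$
Taking $r=\sqrt L$, we find
$T\ell^2=\|u(t_1)\|_\infty\lesssim T\ell^{3/2}+M$. This is false for large $T$, and
Theorem \ref{thm2} is proved. \qed

\section{The lifespan with partial dissipation}\label{S4}

Here $\nu_3=0$, $\nu_2=1$ and $u_0\in H^3$. Lemma \ref{cont} is no longer available,
and the following proposition takes its place.

\begin{prop}\label{prop-cont}
If $T^\star<\infty$, then
$\sup_{t<T^\star}E_4(t)+\int_0^{T^\star}D_4\,dt=\infty$.
\end{prop}

\subsection{Proof of Proposition \ref{prop-cont}}
Suppose that $T=T^\star<\infty$ and that this quantity is finite. Constants in this
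proof may depend on $\nu_1$, $T$ and the solution. Let $\Omega=(0,T)\times\R^3$.
The energy identity and the hypothesis give
\begin{equation}\label{basic}
u\in L^\infty(0,T;L^2),\qquad\nh u\in L^2(\Omega),\qquad|u||\nh u|\in L^2(\Omega).
\end{equation}

{\bf Step 1. All finite Lebesgue norms.} Suppose that $E_q$ is bounded and $D_q$ is
integrable for some $q\ge4$, and let $n=9q/8$. By \eqref{key2}, $\|S\|_n^2$ is
integrable in time. By \eqref{Lq}, $\frac d{dt}\|u\|_n^2\lesssim\|S\|_n^2$. So $E_n$
is bounded, and \eqref{Lq} then shows that $D_n$ is integrable. By induction and
interpolation,
\begin{equation}\label{allq}
u\in L^\infty(0,T;L^q)\qquad\text{for all }2\le q<\infty.
\end{equation}

{\bf Step 2. Bounds uniform in $x_3$.} Let $\mathcal X$ be the class of functions
$f$ that lie in $L^q(\Omega)$ for all $2\le q<\infty$ and satisfy
$\p_3f\in L^m(\Omega)$ with $m=2$ or $m=\frac32$. Put $f^*=\sup_{x_3}|f|$.
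Integrating $\p_3|f|^r$ gives
\begin{equation}\label{trace}
\|f^*\|_{L^r((0,T)\times\R^2)}^r\le
r\|f\|_{L^{m'(r-1)}(\Omega)}^{r-1}\|\p_3f\|_{L^m(\Omega)},\qquad2\le r<\infty.
\end{equation}
So $f^*$ belongs to all these spaces when $f\in\mathcal X$. By \eqref{basic} and
\eqref{allq}, $\mathcal X$ contains $u^3$, every $R_{\al i}F^{jk}$, and $V^\al$.

For $v\in\R^2$ let $\cH_v=\p_t+v\cdot\nh-\nu_1\p_1^2-\p_2^2$. Given an interval $I$
of length $\tau$, let $\cH_v^{-1}$ be the solution operator on $I\times\R^2$ with
zero initial value. Maximal regularity for the heat equation and the heat kernel
bounds give, with norms over $I\times\R^2$ and $1<q<\infty$,
\begin{gather}
\|\nh^2\cH_v^{-1}f\|_q+\tau^{-\frac12}\|\nh\cH_v^{-1}f\|_q\le C\|f\|_q,\label{heat1}\\
\tau^{-\frac34}\|\cH_v^{-1}f\|_\infty+\tau^{-\frac14}\|\nh\cH_v^{-1}f\|_\infty
\le C\|f\|_8.\label{heat2}
\end{gather}
A Galilean change of variables shows that $C$ is independent of $v$. It is also
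independent of $I$. On functions of $(t,x)$, the operator $\cH_v^{-1}$ acts for each
fixed $x_3$.

By the first identity in \eqref{id} and incompressibility,
\begin{equation}\label{u3}
\cH_0u^3=\p_\al\bigl(u^\al u^3-V^\al\bigr).
\end{equation}
The expression in parentheses is in $L^q(\Omega)$ for all $2\le q<\infty$, and the
right-hand side is in $L^2(\Omega)$. Since $u_0\in H^3$, \eqref{heat1} gives
$\nh u^3\in L^q(\Omega)$ for these $q$, and $\nh^2u^3\in L^2(\Omega)$. Hence
$g=u^\h\cdot\nh u^3$ lies in all these $L^q(\Omega)$. Also
$\nh g\in L^{3/2}(\Omega)$, being a sum of products of an $L^2$ function and an
$L^6$ function.

Write $P=P^\flat+P^\sharp$ with $P^\flat=R_{\al\beta}F^{\al\beta}$. By
\eqref{cancel}, $\p_\beta P^\sharp=2R_{\beta3}g$, and so
$\p_3\p_\beta P^\sharp=2R_{33}\p_\beta g$. We conclude that
\begin{equation}\label{X}
P^\flat,\ \nh P^\sharp\in\mathcal X,\qquad\p_iP^\flat=\p_\al Z_i^\al
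\quad\text{with }Z_i^\al=R_{\beta i}F^{\al\beta}\in\mathcal X.
\end{equation}

{\bf Step 3. The velocity is bounded.} Suppose that $u^\h$ is unbounded on $\Omega$.
For large integers $k$, let $t_k$ be the first time at which $\|u^\h\|_\infty=k$. We
claim that, for some $c_1>0$ and all large $k$,
\begin{equation}\label{gap}
t_{k+1}-t_k\ge\frac{c_1}{k+1}.
\end{equation}
Since the harmonic series diverges, this contradicts $T<\infty$.

Let $I=[t_k,t_{k+1}]$, and suppose that its length $\tau$ is less than $c_1/(k+1)$.
Since $u$ vanishes at infinity, there are a point $x_*$ and a unit vector
$\xi\in\R^2$ with $u^\h(t_{k+1},x_*)=(k+1)\xi$. Set
$$v=(k+1)\xi,\qquad B=2\sqrt{k+1}.$$
On $I\times\R^3$ we have $|u^\h|\le k+1$. Expanding $|u^\h-v|^2$, we see that
\begin{equation}\label{cap}
\xi\cdot u^\h\ge k-1\quad\Longrightarrow\quad|u^\h-v|\le B.
\end{equation}
Thus, where $\xi\cdot u^\h$ is nearly maximal, the horizontal drift in the moving
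frame is only of order $\sqrt k$.

Let $\chi=-\xi\cdot\nh\cH_v^{-1}P^\flat$. By \eqref{heat2} and \eqref{trace},
$\|\chi\|_\infty\le C\tau^{1/4}$. By \eqref{X},
$$\p_i\chi=-(\xi\cdot\nh)\p_\al\cH_v^{-1}Z_i^\al,\qquad i=1,2,3.$$
Hence \eqref{heat1} bounds $\nabla\chi$ in $L^q(I\times\R^3)$ for $2\le q<\infty$,
and $\p_3\nabla\chi$ in $L^2(I\times\R^3)$, uniformly in $k$. By \eqref{trace} with
$r=8$ and $r=16$, the function
$$G=(\nh P^\sharp)^*+\bigl(1+(u^3)^*\bigr)(\nabla\chi)^*$$
is bounded in $L^8(I\times\R^2)$, uniformly in $k$.

We have $B\tau^{1/2}\le2\sqrt{c_1}$. By \eqref{heat1}, we can fix $c_1$ so small that
the map $f\mapsto B|\nh\cH_v^{-1}f|+BG$ has Lipschitz constant at most $\frac12$ on
$L^8(I\times\R^2)$. Its fixed point satisfies $\|f\|_8\le2B\|G\|_8$. The function
$\phi=\cH_v^{-1}f$ does not depend on $x_3$, and by \eqref{heat2},
$$\cH_v\phi=B|\nh\phi|+BG,\qquad\|\phi\|_\infty\le CB\tau^{\frac34}\le C\tau^{\frac14}.$$
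For large $k$ we therefore have $\|\chi\|_\infty+\|\phi\|_\infty\le\frac12$.

Consider $\psi=\xi\cdot u^\h-\chi-\phi-k$. It satisfies $\psi(t_k)\le0$. Since
$\cL=\cH_v+(u^\h-v)\cdot\nh+u^3\p_3$, we have
$$\cL\psi=-\xi\cdot\nh P^\sharp-(u^\h-v)\cdot\nh(\chi+\phi)-u^3\p_3\chi
-B|\nh\phi|-BG.$$
On $\{\psi>0\}$ we have $\xi\cdot u^\h>k-1$, so \eqref{cap} gives $\cL\psi\le0$
there. This set is bounded because $u\in C(I;H^3)$. Moreover $\p_t\psi$,
$\nabla\psi$ and $\nh^2\psi$ are square integrable on bounded subsets of
$I\times\R^3$. We may thus multiply by $\psi_+$ and integrate, which gives
$\frac d{dt}\|\psi_+\|_2^2\le0$. Hence $\psi\le0$ almost everywhere. By continuity,
$\xi\cdot u^\h\le k+\frac12$ on $I\times\R^3$, which is false at $(t_{k+1},x_*)$.

This proves \eqref{gap}, so $u^\h$ is bounded. Now $(u^\al u^3-V^\al)^*\in L^8$, and
\eqref{u3} with \eqref{heat2} shows that $u^3$ is bounded too.

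\smallskip
{\bf Step 4. The $H^3$ norm.} Let $X_m=\|\nabla^mu\|_2$ and
$Y_m=\|\nabla^m\nh u\|_2$. Every first derivative of $u^3$ is a linear combination
of entries of $\nh u$. So, in the $\dot H^m$ energy estimate, each commutator term
is the integral of a product of entries of
$$\nabla^k\nh u,\qquad\nabla^{m-k}u,\qquad\nabla^mu,\qquad\text{where }0\le k\le m-1.$$
For $m=1$ we integrate the horizontal derivative by parts, and bound the term by
$C\|u\|_\infty X_1Y_1$. By Step 3 and Gronwall's lemma, $X_1\in L^\infty(0,T)$ and
$Y_1\in L^2(0,T)$.

For $m=2,3$ we place the first factor in $L^\infty_{x_3}(L^2_{x_1,x_2})$ and the
other two in $L^2_{x_3}(L^4_{x_1,x_2})$. The term is then at most
$C(Y_kY_{k+1}X_{m-k}Y_{m-k}X_mY_m)^{1/2}$. For $k=0$, for $k=m-1$ and for
$(m,k)=(3,1)$, this is a constant times
$$(Y_0Y_1)^{\frac12}X_mY_m,\qquad(X_1Y_1Y_{m-1}X_m)^{\frac12}Y_m,\qquad
(Y_1X_2X_3Y_3)^{\frac12}Y_2,$$
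respectively. If $X_1,\dots,X_{m-1}$ are bounded, Young's inequality gives
$$\frac d{dt}X_m^2+Y_m^2\le C\bigl(Y_0^2+\dots+Y_{m-1}^2\bigr)(1+X_m^2).$$
We apply Gronwall's lemma for $m=2$ and then for $m=3$. Thus $u$ is bounded in $H^3$
on $[0,T)$, which contradicts $T=T^\star$. \qed

\subsection{Proof of Theorem \ref{thm3}}
We have $\|S\|_4^2\le\|S\|_3\|S\|_6$. Also $\|S\|_6\lesssim D_4^{1/2}$ by \eqref{CZ},
and $\|S\|_3^2\lesssim E_3^{1/3}D_3$ by \eqref{key1}. Hence \eqref{Lq} gives, for any
$0\le\nu_3\le1$,
\begin{equation}\label{34}
E_4'+\tfrac12D_4\le CE_3^{\frac13}D_3\,E_4.
\end{equation}

Assume that $T^\star<\infty$, and let $3<p<\infty$. If the integral in \eqref{serrin}
were finite, then by \eqref{Lp}, $E_p$ would be bounded and $D_p$ integrable. The
energy identity gives the same for $E_2$ and $D_2$. Since $E_3\le E_2+E_p$ and
$D_3\le D_2+D_p$, \eqref{34} would contradict Proposition \ref{prop-cont}. For
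$p=\infty$ we use instead
$E_4'+D_4\lesssim\|u\|_\infty^2\|S\|_2^2\lesssim\|u\|_\infty^2E_4$.
This proves \eqref{serrin}. The bound $E_p\le2E_p(0)$ of Subsection \ref{S31} then
gives \eqref{main-p}.

Finally, let $\|u_0\|_\infty=1$, and suppose that $T^\star\le c$ with $c$ as in
\eqref{uloc}. Then $u$ is bounded in $L^6_{\rm uloc}$. Summing over unit cubes, with
constants depending on this bound, we get
$$\int|S|^2|u|^2\le\sum_\cC\|u\|_{L^6(\cC)}^2\|S\|_{L^3(\cC)}^2
\le C\|S\|_2\|S\|_{H^1}\le CE_4^{\frac12}(E_4+D_4)^{\frac12}.$$
By \eqref{Lq}, $E_4'+\frac12D_4\le CE_4$, again contradicting Proposition
\ref{prop-cont}. This proves \eqref{main-inf}. \qed

\section{Global solutions for data small in $L^3$}\label{S5}

\subsection{Proof of Corollary \ref{col1}}
Normalize first $\nu_2=1$, and let $\|u_0\|_3\le c\,\nu_1^{1/6}$. For $q=3$,
\eqref{Lq2} reads
$$E_3'+D_3\le C\nu_1^{-\frac13}\|u\|_3^2\,D_3.$$
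If $c$ is small, a continuity argument gives
\begin{equation}\label{L3}
E_3(t)+\frac12\int_0^tD_3\,dt'\le E_3(0),\qquad t<T^\star.
\end{equation}
By \eqref{34}, $E_4$ is bounded on $[t_0,T^\star)$ for any $t_0\in(0,T^\star)$.
Lemma \ref{cont} gives $T^\star=\infty$.

Normalize next $\nu_3=1$, and let $\|u_0\|_3\le c\,\nu_1^{1/2}$. Then Proposition
\ref{prop-large} with $p=3$ applies for every $T$, so again $T^\star=\infty$. Undoing
the two normalizations gives the stated condition. \qed

\subsection{Proof of Corollary \ref{col2}}
Normalize $\nu_2=1$. Estimate \eqref{L3} holds for $\nu_3=0$ as well. Together with
\eqref{34}, it shows that $E_4$ is bounded and $D_4$ is integrable on $[0,T^\star)$.
Proposition \ref{prop-cont} gives $T^\star=\infty$. \qed

\end{document}
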